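\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{case}{Case}

\title{A short proof for unfriendly partitions of countable graphs\\ without alternating rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartition of the vertices of a graph is unfriendly if no vertex has more neighbors on its own side than on the opposite one. Aurichi and Real proved that a countable graph has such a bipartition whenever each of its rays eventually consists only of vertices of finite degree or only of vertices of infinite degree. We give a short and self-contained proof of their theorem, which also allows an arbitrary set of vertices to be colored in advance. It rests on one gluing lemma for pieces attached at single vertices, and it uses neither normal spanning trees nor ordinal ranks.
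\end{abstract}

\section{Introduction}

A \textbf{coloring} of a graph $G$ is a map $c:V(G)\to\{0,1\}$. The \textbf{opponents} of a vertex $v$ are its neighbors $u$ with $c(u)\neq c(v)$, and $c$ is \textbf{unfriendly} in $v$ if $v$ has at least as many opponents as neighbors of its own color. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$ and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. We call $X$ connected if $G[X]$ is, and we identify components with their vertex sets.

An \textbf{unfriendly partition} is a coloring that is unfriendly in all vertices. Milner and Shelah \cite{shelah} found uncountable graphs that have none, refuting a conjecture of Cowan and Emerson. The \textbf{Unfriendly Partition Problem} asks what happens for countable graphs. The purpose of this note is to simplify the proof of the following partial answer:

\begin{thm}[Aurichi and Real \cite{aurichireal}]\label{main}
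If a countable graph contains no alternating ray, then it has an unfriendly partition.
\end{thm}

Here a \textbf{ray} is a one-way infinite path, and it is \textbf{alternating} if it contains infinitely many vertices of finite degree as well as infinitely many of infinite degree. Among countable graphs, Theorem \ref{main} covers those with finitely many vertices of infinite degree, treated by Aharoni, Milner and Prikry \cite{aharoni}, and the rayless ones, treated by Bruhn, Diestel, Georgakopoulos and Spr\"ussel \cite{bruhn}. In a different direction, Berger \cite{berger} solved the problem for graphs with no subdivided infinite clique.

The proof in \cite{aurichireal} is an induction on an ordinal rank defined from a normal spanning tree. It relies on a compactness lemma of Niel \cite{niel}, and its inductive step contains a second transfinite recursion with five kinds of successor steps. Much of that work arises because a piece of the decomposition can have several uncolored neighbors, whose colors are decided at different times.

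We decompose along cutvertices instead, so that each piece has just one such neighbor. Pieces of this kind are easy to glue to a set of vertices whose degrees are all finite or all infinite (Lemma \ref{gluing}). When this gluing does not apply, we find a path that contains both kinds of vertices and leads to a part of the graph that still cannot be colored (Lemma \ref{step}). Repeating this step produces an alternating ray. The only result used without proof is Menger's theorem for two paths in a finite graph.

\section{Tools for proving Theorem \ref{main}}

From now on, $G$ is a countable graph with vertex set $V$. Let $F$ be its set of vertices of finite degree and let $I:=V\setminus F$. A coloring is unfriendly in $v\in I$ exactly when $v$ has infinitely many opponents. This property survives the recoloring of finitely many vertices other than $v$.

Given a coloring $c$ and $A\subseteq V$, let $c*A$ be obtained from $c$ by switching the colors in $A$. An edge is \textbf{cut} by $c$ if its ends have different colors. If two colorings $c$ and $d$ differ only on a finite subset of $F$, we define the \textbf{gain}
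\[
g(c,d):=|\{\text{edges cut by $d$ but not by $c$}\}|-|\{\text{edges cut by $c$ but not by $d$}\}|.
\]
Both sets are finite, and gains add up: $g(c,e)=g(c,d)+g(d,e)$. As in \cite{aharoni,aurichireal}, we call $c$ \textbf{strongly maximal} in $X\subseteq V$ if $g(c,c*A)\leq 0$ for every finite $A\subseteq X\cap F$. We say that $c$ \textbf{solves} $X$ if it is strongly maximal in $X$ and unfriendly in every vertex of $X\cap I$. Taking $A$ to be a singleton shows that $c$ is then unfriendly in every vertex of $X$.

We shall often use two immediate facts. First, whether $c$ is strongly maximal in $X$, or solves $X$, depends only on the colors in $X\cup N(X)$. Second, if $c$ is strongly maximal in each of some disjoint sets with no edges between them, then it is strongly maximal in their union, because the gain splits as a sum over these sets.

Finally, a set $X\subseteq V$ is \textbf{good} if every coloring of $V\setminus X$ extends to a coloring of $G$ that solves $X$. Otherwise, $X$ is \textbf{bad}. The empty set is good, and the two facts above give:

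\begin{lemma}\label{union}
A union of pairwise disjoint good sets with no edges between them is good.
\end{lemma}
\begin{proof}
All the neighbors of each of these sets lie outside the union, so the sets can be colored independently of one another.
\end{proof}

The next three lemmas are known, and we include their short proofs. The first is the usual compactness argument.

\begin{lemma}[cf.\ Lemma 2 in \cite{aharoni}]\label{compact}
Every set $W\subseteq F$ is good.
\end{lemma}
\begin{proof}
Extend the given coloring of $V\setminus W$ arbitrarily to a coloring $c$, and write $W$ as the union of finite sets $W_0\subseteq W_1\subseteq\cdots$. Among the colorings that agree with $c$ outside $W_n$, let $c_n$ maximize $g(c,c_n)$. Since gains add up, $c_n$ is strongly maximal in $W_n$. Some subsequence of $(c_n)$ converges pointwise to a coloring $c'$, which agrees with $c$ outside $W$. For a finite $A\subseteq W$, the set $A\cup N(A)$ is finite, so $c'$ agrees on it with some $c_n$ such that $A\subseteq W_n$. Hence $g(c',c'*A)=g(c_n,c_n*A)\leq 0$.
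\end{proof}

The second is the usual greedy argument, with some vertices colored in advance.

\begin{lemma}[cf.\ Section 4 in \cite{bruhn} and Section 3 in \cite{aurichireal}]\label{greedy}
Let $G'$ be a countable graph and let $U$ be a set of vertices of infinite degree in $G'$. Every coloring of $V(G')\setminus U$ extends to $G'$ so that each vertex of $U$ has infinitely many opponents in $G'$.
\end{lemma}
\begin{proof}
By Zorn's Lemma, there is a maximal partial extension in which every colored vertex of $U$ has infinitely many opponents. Let $R$ be the set of uncolored vertices. If some $v\in R$ had infinitely many colored neighbors, then infinitely many of them would share a color, and we could give $v$ the other one. So every vertex of $R$ has infinitely many neighbors in $R$. Now run through a list in which each vertex of $R$ occurs infinitely often. At each step, color the current vertex $0$ if it is still uncolored, and then give the opposite color to one of its uncolored neighbors.
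\end{proof}

The third says that switching a vertex with few opponents can be repaired by a finite change.

\begin{lemma}[cf.\ Lemma 3 in \cite{aharoni} and Lemma 1.3 in \cite{berger}]\label{repair}
Let $c$ be strongly maximal in $D\subseteq V$, and let $v\in V\setminus D$ have only finitely many opponents in $D$. Then $c*(A\cup\{v\})$ is strongly maximal in $D$ for some finite $A\subseteq D\cap F$.
\end{lemma}
\begin{proof}
Let $k$ be the number of these opponents, and let $c':=c*\{v\}$. For a finite $A\subseteq D\cap F$, only the edges $vu$ with $u\in A$ contribute to the difference $g(c',c'*A)-g(c,c*A)$. Such an edge contributes $2$ if $c(u)\neq c(v)$, and $-2$ otherwise. Thus $g(c',c'*A)\leq 2k$, and we may choose $A$ for which this integer is largest. Since gains add up, $c'*A$ is strongly maximal in $D$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove the following stronger statement, whose case $X=V$ is Theorem \ref{main}. Degrees are always measured in $G$, also when we speak of alternating rays in $G[X]$. For finite $V\setminus X$, the statement is Theorem 3.1 in \cite{aurichireal}.

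\begin{thm}\label{technical}
If $X\subseteq V$ and $G[X]$ contains no alternating ray, then $X$ is good.
\end{thm}

All the remaining work with colorings is done in one lemma:

\begin{lemma}\label{gluing}
Let $H\subseteq F$ or $H\subseteq I$. Let $(D_h)_{h\in H}$ be pairwise disjoint good subsets of $V\setminus H$, possibly empty, and put $X:=H\cup\bigcup_{h\in H}D_h$. If $N(D_h)\cap X\subseteq\{h\}$ for every $h\in H$, then $X$ is good.
\end{lemma}
\begin{proof}
Fix a coloring of $V\setminus X$, which all the colorings below will extend. Whether such a coloring solves $D_h$, or is strongly maximal in it, depends only on the colors in $D_h\cup\{h\}$.

\begin{case}
$H\subseteq I$.
\end{case}
Let $H_0$ be the set of those $h\in H$ that have infinitely many neighbors in $D_h$. For each $h\in H_0$, color $h$ arbitrarily and then color the good set $D_h$ so that it is solved. If $h$ has only finitely many opponents in $D_h$, use Lemma \ref{repair} to switch $h$ and a finite subset of $D_h\cap F$ so that $D_h$ is solved again. Either way, $h$ now has infinitely many opponents in $D_h$.

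Each vertex of $H\setminus H_0$ has infinite degree in the graph $G':=G-\bigcup_{h\in H}D_h$, and all other vertices of $G'$ are already colored. By Lemma \ref{greedy}, we can color $H\setminus H_0$ so that each of its vertices has infinitely many opponents. Lastly, for each $h\in H\setminus H_0$, color $D_h$ so that it is solved. The resulting coloring solves $\bigcup_{h\in H}D_h$ and is unfriendly in every vertex of $H\subseteq I$, so it solves $X$.

\begin{case}
$H\subseteq F$.
\end{case}
Color $H$ arbitrarily and, by Lemma \ref{union}, extend to a coloring $c$ that solves every $D_h$. For each $h\in H$, Lemma \ref{repair} gives a finite $A_h\subseteq D_h\cap F$ such that $c_h:=c*(A_h\cup\{h\})$ is strongly maximal in $D_h$. Let
\[
W:=H\cup\bigcup_{h\in H}A_h\subseteq F.
\]
By Lemma \ref{compact}, some coloring $c'$ agrees with $c$ outside $W$ and is strongly maximal in $W$. We claim that $c'$ solves $X$. Any $v\in X\cap I$ lies in some $D_h$. It is not in $W$, and its neighbors in $W$ belong to the finite set $A_h\cup\{h\}$. So $c'$, like $c$, is unfriendly in $v$.

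To check strong maximality, let $d:=c'*B$ for a finite $B\subseteq X\cap F$. Obtain $d'$ from $d$ as follows: for each of the finitely many $D_h$ that meet $B$, recolor $D_h$ according to whichever of $c$ and $c_h$ gives $h$ the color $d(h)$. Then $d'$ is strongly maximal in the union of these sets $D_h$, and $d$ differs from $d'$ only at finitely many vertices of this union, all in $F$. Hence $g(d',d)\leq 0$. Moreover, $d'$ differs from $c'$ only within $B\cap H$ and finitely many of the sets $A_h$, so on a finite subset of $W$. Hence $g(c',d')\leq 0$. Adding the two inequalities gives $g(c',d)\leq 0$.
\end{proof}

\begin{corol}\label{delete}
If $X$ is bad and $S\subseteq V$ is finite, then $G[X\setminus S]$ has a bad component.
\end{corol}
\begin{proof}
Otherwise, $X\setminus S$ is good by Lemma \ref{union}. By Lemma \ref{gluing} with $|H|=1$, adding a vertex to a good set leaves it good. Adding the vertices of $X\cap S$ one at a time shows that $X$ is good, a contradiction.
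\end{proof}

For the next lemma, we need this case of Menger's theorem \cite[Section 3.3]{diestel}: \emph{if two non-adjacent vertices of a connected graph are not separated by any third vertex, then they lie on a common cycle.} The infinite version follows from the finite one. Indeed, it suffices to work in the union of one path $Q$ between the two vertices and, for each inner vertex of $Q$, one path between them that avoids it.

\begin{lemma}\label{step}
Let $X$ be a connected bad set and let $x\in X$. Then there are a path $P$ in $G[X]$ and a connected bad set $Y\subseteq X\setminus V(P)$ such that $P$ starts at $x$, meets both $F$ and $I$, and ends at a vertex with a neighbor in $Y$.
\end{lemma}
\begin{proof}
All paths and distances in this proof are taken in $G[X]$. A \textbf{branch at} $b\in X$ is a component $D$ of $G[X]-b$ that does not contain $x$. Note that $N(D)\cap X=\{b\}$, that every path from $x$ to $D$ contains $b$, and that every $x$--$b$ path avoids $D$. Let $H$ be the set of vertices of $X$ that lie in no good branch. In particular, $x\in H$.

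We first show that $H$ meets both $F$ and $I$. Given $v\in X\setminus H$, choose a good branch $D\ni v$ at a vertex $b$ as near to $x$ as possible. Suppose that $b$ lies in a good branch $D'$, say at $b'$. Then $b'\neq b$ lies on a shortest $x$--$b$ path, so $b'$ is nearer to $x$ than $b$ is, and $b'\notin D$. The connected set $D\cup\{b\}$ is therefore contained in $D'$, contradicting the choice of $b$. Hence $b\in H$, and so $D$ is the component of $G[X\setminus H]$ that contains $v$.

Thus every component of $G[X\setminus H]$ is good and has exactly one neighbor in $H$. For $h\in H$, the union $D_h$ of the components adjacent to $h$ is good by Lemma \ref{union}. Since $X$ is bad, Lemma \ref{gluing} shows that neither $H\subseteq F$ nor $H\subseteq I$. So we may fix $y\in H$ such that exactly one of $x$ and $y$ is in $F$.

It remains to route $P$ through $y$. Among the vertices other than $y$ that lie on every $x$--$y$ path (such as $x$ itself), let $b$ be nearest to $y$. No third vertex separates $b$ from $y$, since it would lie on every $x$--$y$ path and be nearer to $y$. By Menger's theorem, $G[X]$ has a subgraph $C$ that is either the edge $by$ or a cycle through $b$ and $y$. The component $D$ of $G[X]-b$ that contains $y$ is a branch at $b$, and it contains $C-b$. As $y\in H$, this branch is bad.

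By Corollary \ref{delete}, the graph $G[D\setminus V(C)]$ has a bad component $Y$. Since $D$ is connected and meets $C$, some vertex $z$ of $C-b$ has a neighbor in $Y$. Now $C$ contains a $b$--$z$ path through $y$: this is clear if $z=y$, and otherwise $C$ is a cycle and one of its two $b$--$z$ arcs contains $y$. Preceding this path by any $x$--$b$ path, which avoids $D$, gives the required path $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Suppose that $X$ is bad. By Lemma \ref{union}, $G[X]$ has a bad component $X_0$. Pick $x_0\in X_0$. Given a connected bad set $X_n$ and $x_n\in X_n$, Lemma \ref{step} yields a path $P_n$ in $G[X_n]$ that starts at $x_n$ and meets both $F$ and $I$, a connected bad set $X_{n+1}\subseteq X_n\setminus V(P_n)$, and a vertex $x_{n+1}\in X_{n+1}$ adjacent to the last vertex of $P_n$. The paths $P_n$ are pairwise disjoint, so $P_0P_1P_2\dots$ is an alternating ray in $G[X]$.
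\end{proof}

\section{Acknowledgments}

Besides the lemmas attributed above, several ideas come from earlier work. Good sets are a variant of the pre-partitionable graphs of \cite{bruhn}, with strong maximality added as in Theorem 3.1 of \cite{aurichireal}. The second case of Lemma \ref{gluing} is essentially a special case of Niel's Lemma 1.2.1.6 in \cite{niel}, as quoted in \cite{aurichireal}. Nested components that fail a property are used to build a comb in Section 4 of \cite{bruhn}, and the proof in \cite{aurichireal} also obtains an alternating ray by making detours. What this note adds is the reduction to pieces attached at single vertices, carried out in Lemma \ref{step}.

\end{document}
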